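# String order excludes a propagating spin mode in the doped spin-1 chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-orbital chain with mobile $S=1/2$ fermions that models $\rm Y_{2-x}Ca_xBaNiO_5$. Numerical work suggested that gapless spin excitations of finite velocity coexist in this chain with the string order of the Haldane phase. We prove that no single phase has both properties in the thermodynamic limit, for any couplings and any hole concentration. Exactly one of two cases occurs. In the first there is string order, but linearly dispersing spin excitations carry no weight and there is no positive spin stiffness. In the second every spin string correlation vanishes at long distance, on average, and the spin gap closes. The proof rests on rotation invariance and locality and uses no field theory.

---

The antiferromagnetic $S=1$ Heisenberg chain is the standard example of a spin liquid with a gap [1], and a proof of this gap has recently been given [2]. Its ground state has no local order, but it has a hidden order that is measured by the string correlation of den Nijs and Rommelse [3]. The compound $\rm Y_2BaNiO_5$ raises the question of what becomes of this state when charge carriers are added. Substituting Ca for Y puts holes on the Ni chains, and neutron scattering then finds magnetic states inside the Haldane gap [4].

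Early theories explained these states by mobile $S=1/2$ defects [5], and a weak-coupling analysis predicted that doping closes the gap if the two Ni orbitals have different energies [6]. Ammon and Imada [7] treated the strongly coupled problem by the density matrix renormalization group (DMRG). They proposed a hierarchy of energy scales, in which a gapless spin mode with finite velocity and susceptibility lives on top of a spin liquid with finite string order. They also pointed out that their chains were too short to decide whether the string order survives the thermodynamic limit. Later DMRG work found a spin-gapped liquid at light doping in a related model with infinite Hund's coupling [8]. For degenerate orbitals, string order has been found together with a spin gap [9,10]. Within bosonization, string order is finite when the spin field is pinned and decays when it is free [11].

These results leave the question of Ref. [7] without a microscopic answer. String order is known to survive in some gapless phases [12], and the bosonization argument presupposes an effective description of the spin sector, whose structure is what is at issue. In this Letter we show, directly on the lattice, that the gapless mode of Ref. [7] and a finite string order parameter exclude each other. No other choice of the string's end operators or rotation angle avoids this conclusion. We also show that a spin gap always produces string order for suitable end operators, even if the charge sector is gapless.

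We consider the model of Ref. [7] on an open chain or a ring of $L$ sites. Orbital 2 is singly occupied, orbital 1 is doped, and $H=\sum_xh_x$ with

$$
\begin{aligned}
h_x={}&-t\sum_\sigma\mathcal P\,(c^\dagger_{x,1,\sigma}c_{x+1,1,\sigma}+{\rm H.c.})\,\mathcal P
+J\left(\vec S_{x,1}\cdot\vec S_{x+1,1}-\tfrac14n_{x,1}n_{x+1,1}\right)\\
&+J_d\left(\vec S_{x,1}\cdot\vec S_{x+1,2}+\vec S_{x,2}\cdot\vec S_{x+1,1}-\tfrac12n_{x,1}\right)
+J_H\,\vec S_{x,1}\cdot\vec S_{x,2}.
\end{aligned}\tag{1}
$$

Here $\mathcal P$ forbids double occupancy. On the open chain $h_L$ contains only on-site terms, and orbital 1 may be kept empty on the end sites, as in Ref. [7]. We write $\vec S_x=\vec S_{x,1}+\vec S_{x,2}$.

Only three properties of (1) will be used. First, $h_x$ acts on the sites $x,x+1$ and conserves their total spin and particle number. Second, the spin of a site is at most 1, and $h_x$ changes $S^z_x$ by at most 1. Third, in the occupation basis the absolute row sums of $h_x$ are at most a constant $w$, for which we may take $|t|+|J|+2|J_d|+|J_H|$. The models of Refs. [9,10] share these properties, so the results apply to them too.

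We fix an even electron number. Let $E_0$ be the lowest energy, $\mathcal K=H-E_0$, and $\Delta_s=E_0(S^z=1)-E_0(S^z=0)$ the spin gap. The brackets $\langle\cdot\rangle$ denote a rotation-invariant ground state $\rho$, which may be a singlet or a mixture over multiplets. For a Hermitian operator $A$ that conserves the particle number, the spectral weight in an energy range $B$ is $\mu_A(B)=\langle A\,1_B(\mathcal K)A\rangle$. On a ring, $E(\phi)$ is the lowest energy of the twisted Hamiltonian $H(\phi)$, in which each matrix element of $h_L$ that changes $S^z_1$ by $d$ is multiplied by $e^{i\phi d}$.

Following Ref. [3], we view a spin configuration as a surface with heights $Q_x=S^z_1+\dots+S^z_x$. For $b<L$, the term $h_b$ changes $Q_b$ by at most 1 and changes no other height. A general string correlation is

$$
g(x,y)=\left\langle O_x\,e^{i\theta(Q_{y-1}-Q_x)}\,O'_y\right\rangle,\qquad
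g(r)=\limsup_{L\to\infty}\frac1L\sum_x|g(x,x+r)| .\tag{2}
$$

Here $\theta\notin2\pi\mathbb Z$, and the end operators have norm at most 1 and act within a fixed distance $a$ of $x$ and $y$. Sums run over positions where they fit in the chain. The order parameter of Refs. [3,7] has $\theta=\pi$, $O=O'=S^z$ and $a=0$.

We take $L\to\infty$ along a sequence for which the position-averaged statistics of every finite block of consecutive $S^z_x$ converge. Every sequence has such a subsequence. The limit is a probability measure $P$ on configurations $s=(s_x)_{x\in\mathbb Z}$, invariant under the shift $T$. Our only assumption is that the chain is in a *single phase*, meaning that $P$ is ergodic. This allows charge density waves and dimerization and excludes phase separation. We put

$$
\Sigma_r=s_1+\dots+s_r,\qquad p(r)=P\left(\Sigma_r\in\{0,\tfrac12\}\right).
$$

Two familiar states illustrate what can happen. In the valence-bond solid [13] the nonzero $S^z_x$ alternate in sign, so the surface stays on two levels and the string order is finite. In a Luttinger liquid the surface is expected to be rough, and its long waves are the spin mode. The picture behind our proof is that nothing lies in between. String order requires a flat surface. Because heights are discrete, a flat surface has a level that can be read off locally and that almost never responds to a local move. The deviation from this level is a bounded local observable, and in one dimension such an observable fluctuates too little to carry a sound mode.

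**Theorem.** *For any couplings and hole concentration, a single phase satisfies exactly one of the following.*

*(A) There is a function $q(s)\in\frac12\mathbb Z$ with $\Sigma_r=q\circ T^r-q$ almost surely. In this case:*

- *(A1) Some string correlation with $\theta=\pi$ has $g(r)\ge3/4$ for all $r$.*
- *(A2) Let $X=\sum_xf_xS^z_x$, where $f$ is real, $|f_x-f_{x+1}|\le k$ on every bond, and $k\to0$ at any rate as $L\to\infty$. Then for every $u>0$,*
$$\frac1{kL}\,\mu_X\big([uk,\infty)\big)\to0 .\tag{3}$$
- *(A3) On rings, $E(\phi)-E(0)\le o(1)\,\phi^2/L$, uniformly in $\phi$.*

*(B) The mean $R^{-1}\sum_{r\le R}p(r)$ tends to zero. In this case $\Delta_s\to0$, and every string correlation satisfies*

$$
\frac1R\sum_{r\le R}g(r)\to0,\qquad \frac1{L^2}\sum_{x<y}|g(x,y)|\to0 .\tag{4}
$$

*If $P$ is mixing, then also $g(r)\to0$.*

For a plane wave $f$, the measure $\mu_X/L$ is the dynamical structure factor. A Luttinger liquid has weight proportional to the wave number on a line of slope $v_\sigma>0$, which (3) forbids.

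To compare with Ref. [7], take an open chain and its longest wave, $f_x=\sqrt2\cos[\pi(x-\frac12)/L]$, with $k=\sqrt2\pi/L$. The susceptibility of this wave is $\chi_L=(2/L)\int d\mu_X/\omega$. If $\Delta_s\ge c/L$ with $c>0$, the ground states are singlets and $X$ excites only triplets. Hence $\chi_L\le(2/c)\,\mu_X([c/L,\infty))$, which tends to zero in case (A). The theorem therefore gives

$$
\liminf L\Delta_s>0\ \text{ and }\ \liminf\chi_L>0
\quad\Longrightarrow\quad\text{case (B): no string order.}\tag{5}
$$

Ammon and Imada find $L\Delta_s\to\pi v_\sigma$, with $v_\sigma=0.244$ and $0.201$ at hole concentrations $1/16$ and $1/8$. They convert these velocities into finite susceptibilities by the Luttinger-liquid relation. If that description holds as $L\to\infty$, their string order parameter is zero.

We now give the proof, starting with the spin gap. Let $A$ be a real function of the $S^z_x$. For a basis configuration $\sigma$, let $\delta_bA(\sigma)$ be the largest absolute change of $A$ in a transition generated by $h_b$. The $f$-sum rule reads

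$$
\langle A\mathcal KA\rangle=-\frac12\sum_{b,\sigma,\sigma'}\rho_{\sigma'\sigma}(h_b)_{\sigma\sigma'}(A_\sigma-A_{\sigma'})^2
\le\frac w2\sum_b\left\langle(\delta_bA)^2\right\rangle,\tag{6}
$$

where we used $|\rho_{\sigma'\sigma}|\le(\rho_{\sigma\sigma}+\rho_{\sigma'\sigma'})/2$. Only two bonds can change $A=Q_y-Q_x$. If $\Delta_s>0$, this operator excites only triplets, so $\Delta_s\langle(Q_y-Q_x)^2\rangle\le w$. Thus, unless $\Delta_s\to0$, the variance of $\Sigma_r$ is bounded uniformly in $r$.

Next we relate the string correlation to $p(r)$. The reduced state of an interval $I$ commutes with rotations. It therefore has the form $\bigoplus_j(2j+1)^{-1}\,1\otimes\rho_j$, where $j$ is the total spin of $I$ and $\rho_j$ acts on the multiplicity space. With $\lambda_j={\rm Tr}\rho_j$, every value $m$ satisfies

$$
{\rm Prob}(S^z_I=m)\le\sum_j\frac{\lambda_j}{2j+1}={\rm Prob}\left(S^z_I\in\{0,\tfrac12\}\right).\tag{7}
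$$

In particular $P(|\Sigma_r|\le M)\le(4M+1)\,p(r)$. So $p(r)$ is bounded below whenever $\Sigma_r$ is bounded in probability, uniformly in $r$. This excludes (B) if (A) holds, and it shows that (B) forces $\Delta_s\to0$.

Choose $I=[x-a,y+a]$. The operator in (2) can be written as $\tilde O\,e^{i\theta S^z_I}$, where $\|\tilde O\|\le1$ and $\tilde O$ acts on at most $4a+2$ sites. Then

$$
g(x,y)=\sum_j\frac1{2j+1}\sum_{m=-j}^{j}e^{i\theta m}o_j(m),\qquad
o_j(m)={\rm Tr}\,\rho_j\langle j,m|\tilde O|j,m\rangle ,
$$

and $|o_j(m)|\le\lambda_j$. The operator $\tilde O$ is a sum of spherical tensors of rank at most $D=8a+4$. By the Wigner–Eckart theorem, $o_j$ is a polynomial in $m$ of degree at most $D$. Its real and imaginary parts each consist of at most $D$ monotone pieces, so $\sum_m|o_j(m+1)-o_j(m)|\le4D\lambda_j$. Multiplying the inner sum by $1-e^{i\theta}$ and summing by parts gives

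$$
|g(x,y)|\le\frac{1+2D}{|\sin(\theta/2)|}\;{\rm Prob}\left(S^z_I\in\{0,\tfrac12\}\right).\tag{8}
$$

The constant is 9 for the usual order parameter. Averaging over $x$ shows that $g(r)$ is at most a constant times $p(r+2a+1)$. This is the first limit in (4).

For the other statements of (B), define $F_R=R^{-2}\sum_{i,j=1}^Rp(|i-j|)$, with $p(0)=1$. In case (B), $F_R\to0$. Let $\nu$ be the empirical distribution of $Q_0=0,Q_1,\dots,Q_L$. By (8), the second expression in (4) is at most a constant times

$$
\Big\langle\sum_z\nu(z)\left[\nu(z)+\nu(z+\tfrac12)\right]\Big\rangle\le2\left\langle\|\nu\|_2^2\right\rangle .
$$

Up to $O(R/L)$, $\nu$ is the average of the empirical distributions of all runs of $R$ consecutive heights. Convexity gives $\limsup_L\langle\|\nu\|_2^2\rangle\le F_R$ for every $R$, which completes the proof of (4).

Now let $P$ be mixing, which allows one to pass from averages to individual distances, as in Ref. [14]. Let $G_i$ be the event $\Sigma_r\circ T^i\in\{0,\frac12\}$. By the Cauchy–Schwarz inequality, $p(r)^2\le R^{-2}\sum_{i,j=1}^RP(G_i\cap G_j)$. For $d=j-i>0$ we have

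$$
\Sigma_r\circ T^j-\Sigma_r\circ T^i=\Sigma_d\circ T^{i+r}-\Sigma_d\circ T^i .
$$

On $G_i\cap G_j$ the left side lies in $\{0,\pm\frac12\}$. The two terms on the right become independent as $r\to\infty$, so (7) gives $\limsup_rP(G_i\cap G_j)\le3p(d)$. Hence $\limsup_rp(r)^2\le3F_R$ for every $R$, and $g(r)\to0$.

We next show that (A) holds if (B) fails. The link between bounded fluctuations and a stationary height is classical [15], and we include the short argument for the form needed here. The map $(s,z)\mapsto(Ts,z+s_1)$ preserves the product of $P$ with counting measure on $\frac12\mathbb Z$. It thus defines a unitary operator $U$ on $L^2$. Let $\psi$ be the indicator function of $z\in\{0,\frac12\}$, so that $(\psi,U^r\psi)\ge p(r)$.

By von Neumann's ergodic theorem, $R^{-1}\sum_{r\le R}U^r\psi$ converges in $L^2$ to an invariant function $\bar\psi\ge0$. It is nonzero because (B) fails. The sum $\sum_z\bar\psi(s,z)^2$ is invariant under $T$, so by ergodicity it is almost surely a finite positive constant. Let $q(s)$ be the largest $z$ at which $\bar\psi(s,z)$ is maximal. Invariance gives $q(Ts)=q(s)+s_1$, which is (A).

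To obtain (A1), choose a function $O$ of finitely many spins with $|O|=1$ and $\int|O-e^{i\pi q}|\,dP\le1/8$. The mean of $O\,e^{i\pi\Sigma_r}\,(\bar O\circ T^r)$ is then within $1/4$ of 1 for all $r$. This is a correlation of the form (2).

We now come to the spin mode, and assume (A) from here on. The first task is to construct the local level of the surface. Choose $z_0$ with $P(q=z_0)=3\eta>0$, and put $\beta=P(q<z_0)$. Fix an integer $\ell\ge2/\eta$. For $1\le x\le L-\ell$, consider the window of heights $Q_x,\dots,Q_{x+\ell-1}$ and sort them as $Q_{(1)}\le\dots\le Q_{(\ell)}$. We define the level $m_x$ as the mean of those $Q_{(i)}$ for which

$$
\beta+\eta\le i/\ell\le\beta+2\eta .
$$

There are at least $\eta\ell/2$ such indices. We call the window *good* if these entries of the sorted list and the two adjacent entries are all equal, and *bad* otherwise.

Under $P$, the heights in a window are consecutive translates of $q$, up to a common constant. By Birkhoff's theorem, the fractions with $q<z_0$ and with $q\le z_0$ tend to $\beta$ and $\beta+3\eta$. The probability $\epsilon_\ell$ of a bad window therefore tends to zero as $\ell\to\infty$.

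Suppose one height changes by at most 1. All sorted entries move in the same direction, by a total of at most 1, so $m_x$ changes by at most $2/(\eta\ell)$. Moreover, the new $i$-th entry lies between the old $Q_{(i-1)}$ and $Q_{(i+1)}$. In a good window $m_x$ therefore does not change at all. Let $B_b\in[0,1]$ be the number of bad windows containing $Q_b$, divided by $\ell$. We have shown that

$$
\sum_x\delta_bm_x\le\frac2\eta B_b\quad(b<L),\qquad
\sum_b\langle B_b^2\rangle\le\sum_b\langle B_b\rangle=L\,[\epsilon_\ell+o(1)],\tag{9}
$$

where $o(1)$ refers to $L\to\infty$ at fixed $\ell$.

The deviation $Y_x=Q_x-m_x$ depends only on $S^z_{x+1},\dots,S^z_{x+\ell-1}$, and $|Y_x|\le\ell$. We split the spin wave into two parts,

$$
X_1=\sum_{x\le L-\ell}c_xY_x,\qquad X_2=X-X_1,\qquad c_x=f_x-f_{x+1}.
$$

A transition that changes $Q_b$ by $d$ changes $X$ by $c_bd$. For $b\le L-\ell$ this cancels in $X_2$, and only the changes of the levels remain. The term $h_L$ changes no $Y_x$. Hence $\delta_bX_2\le k\,(1_{b>L-\ell}+2B_b/\eta)$, and (6) and (9) give

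$$
\int\omega\,d\mu_{X_2}\le wk^2L\left[4\epsilon_\ell/\eta^2+o(1)\right].\tag{10}
$$

For $X_1$ the $f$-sum rule is not sufficient. We claim the stronger bound

$$
\int\omega\ln\left(1+\frac{2v}\omega\right)d\mu_{X_1}\le C_\ell\sum_xc_x^2\le C_\ell\,k^2L .\tag{11}
$$

Here and below $C_\ell$ denotes constants depending only on $\ell$ and $w$. The velocity $v>0$ depends only on $w$ and comes from the Lieb–Robinson bound for lattice fermions [16]. With $Y_y(\tau)=e^{i\tau H}Y_ye^{-i\tau H}$, that bound states

$$
\|[Y_x,Y_y(\tau)]\|\le C_\ell\,(e^{v\tau}-1)\,e^{-d(x,y)}\tag{12}
$$

for $\tau\ge0$, whenever the distance $d(x,y)$ along the chain or ring exceeds $\ell$. As in the clustering theorem of Hastings and Koma [17], we use commutators to control ground-state correlations. Define

$$
M_{xy}(\tau)={\rm Re}\left\langle Y_x\,\frac{1-\cos\tau\mathcal K}{\tau\mathcal K}\,Y_y\right\rangle
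=\frac1{4i\tau}\int_0^\tau\big\langle[Y_x,Y_y(\tau')]+[Y_y,Y_x(\tau')]\big\rangle\,d\tau' .
$$

The first form shows that $M$ is positive semidefinite, since $\mathcal K\ge0$. For $d(x,y)\le\ell+2v\tau$ we therefore use $2|c_xc_yM_{xy}|\le c_x^2M_{xx}+c_y^2M_{yy}$. For each $x$ there are at most $(2\ell+1)(1+2v\tau)$ such $y$. For larger distances, the second form and (12) give $|M_{xy}|\le C_\ell\,v\tau\,e^{v\tau-d(x,y)}$. Together,

$$
\int\frac{1-\cos\tau\omega}{\tau\omega}\,d\mu_{X_1}
\le(2\ell+1)(1+2v\tau)\sum_xc_x^2M_{xx}(\tau)+C_\ell\,v\tau\,e^{-v\tau}\sum_xc_x^2 .
$$

We divide by $\tau(1+2v\tau)$ and integrate over $\tau>0$. Since $\int_0^\infty(1-\cos y)\,y^{-2}dy=\pi/2$, we have $\int_0^\infty M_{xx}\,d\tau/\tau\le\pi\ell^2/2$. The right side is thus at most $C_\ell\sum_xc_x^2$. On the left, the inequality $1-\cos y\ge y^2/3$ for $|y|\le1$ yields

$$
\int_0^\infty\frac{1-\cos\tau\omega}{\tau^2\omega\,(1+2v\tau)}\,d\tau
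\ge\frac\omega3\int_0^{1/\omega}\frac{d\tau}{1+2v\tau}
=\frac\omega{6v}\ln\left(1+\frac{2v}\omega\right).
$$

This proves (11).

The function $\omega\ln(1+2v/\omega)$ is increasing, and $\mu_X\le2\mu_{X_1}+2\mu_{X_2}$. Equations (10) and (11) therefore combine to

$$
\frac{\mu_X([uk,\infty))}{kL}\le\frac2u\left[\frac{4w\epsilon_\ell}{\eta^2}+o(1)+\frac{C_\ell}{\ln(1+2v/uk)}\right].\tag{13}
$$

We let $L\to\infty$ and $k\to0$ at fixed $\ell$, and then let $\ell\to\infty$. The right side tends to zero, which is (A2).

The same levels give the stiffness. The twist operator of Lieb, Schultz and Mattis [18] is the exponential of the mean height. We replace it by $V=e^{i\phi\bar m}$, with the mean level $\bar m=(L-\ell)^{-1}\sum_xm_x$. A transition of $h_L$ that changes $S^z_1$ by $d$ shifts $Q_1,\dots,Q_{L-1}$, and hence $\bar m$, by $d$. The twist on this bond therefore cancels in $V^\dagger H(\phi)V$ and in $VH(-\phi)V^\dagger$. On the other bonds, the sum of these two operators multiplies each matrix element by $2\cos[\phi(\bar m_\sigma-\bar m_{\sigma'})]$. The variational principle, the estimate used in (6), and (9) give

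$$
E(\phi)+E(-\phi)-2E_0\le w\phi^2\sum_{b<L}\left\langle(\delta_b\bar m)^2\right\rangle
\le\frac{4w\phi^2}{\eta^2L}\,[\epsilon_\ell+o(1)] .
$$

A spin rotation by $\pi$ about the $x$ axis shows that $E(-\phi)=E(\phi)$. Since $\ell$ is arbitrary, (A3) follows and the theorem is proved.

In summary, a single phase of the doped $S=1$ chain has either a flat or a rough spin surface. A spin gap makes the surface flat and produces string order, in line with the simulations of Refs. [9,10]. The holes are then grouped into consecutive pairs, because the sign $e^{2\pi iq}$ reverses exactly at each hole. A spin mode with finite velocity and susceptibility makes the surface rough and removes all spin string order. A vanishing gap alone would not suffice, as the free end spins of the open valence-bond solid show [13].

We have not determined which case occurs at given couplings, and the proof gives no decay rate for $g(r)$. Two separate energy scales in the specific heat and a plateau of $g(r)$ at intermediate distances remain possible in the gapless case. For the chain of Ref. [7], however, the reported spin mode and the reported string order cannot both persist in a homogeneous thermodynamic limit.

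---

[1] F. D. M. Haldane, Phys. Rev. Lett. **50**, 1153 (1983).

[2] OpenAI, *The periodic spin-one Haldane gap*, preprint, github.com/openai/math (2026). This result is not used here.

[3] M. den Nijs and K. Rommelse, Phys. Rev. B **40**, 4709 (1989).

[4] J. F. DiTusa *et al.*, Phys. Rev. Lett. **73**, 1857 (1994); G. Xu *et al.*, Science **289**, 419 (2000).

[5] K. Penc and H. Shiba, Phys. Rev. B **52**, R715 (1995); E. Dagotto, J. Riera, A. Sandvik, and A. Moreo, Phys. Rev. Lett. **76**, 1731 (1996).

[6] S. Fujimoto and N. Kawakami, Phys. Rev. B **52**, 6189 (1995).

[7] B. Ammon and M. Imada, Phys. Rev. Lett. **85**, 1056 (2000); arXiv:cond-mat/9912273.

[8] Y.-H. Zhang and A. Vishwanath, Phys. Rev. B **106**, 045103 (2022).

[9] M. Mierzejewski, E. Dagotto, and J. Herbrych, arXiv:2411.03771; see also P. Laurell, J. Herbrych, G. Alvarez, and E. Dagotto, Phys. Rev. B **110**, 064515 (2024).

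[10] S. Nishimoto, arXiv:2609.11591.

[11] A. Montorsi and M. Roncaglia, Phys. Rev. Lett. **109**, 236404 (2012); L. Barbiero, A. Montorsi, and M. Roncaglia, Phys. Rev. B **88**, 035109 (2013).

[12] A. Keselman and E. Berg, Phys. Rev. B **91**, 235309 (2015); R. Thorngren, A. Vishwanath, and R. Verresen, Phys. Rev. B **104**, 075132 (2021).

[13] I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev. Lett. **59**, 799 (1987).

[14] J. Aaronson and B. Weiss, Colloq. Math. **84/85**, 363 (2000).

[15] K. Schmidt, *Cocycles of Ergodic Transformation Groups* (Macmillan India, Delhi, 1977); M. Aizenman, S. Goldstein, and J. L. Lebowitz, J. Stat. Phys. **103**, 601 (2001).

[16] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).

[17] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

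[18] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).
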